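# A short proof of asymptotically optimal importance sampling for tree Jackson networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that importance sampling based on Sezer's effective gradients is asymptotically optimal for buffer overflow in every stable Jackson network with a tree topology. The main step is an exchange argument: replace an empty node by its parent. No verification theorem or large deviation result is used. We change one ingredient of the original scheme, the integer offsets of its affine pieces. A change is necessary, because with the original offsets the estimator can have infinite variance.

## 1. Known results and what is new

Dupuis, Sezer and Wang [DSW] constructed asymptotically optimal importance sampling schemes for overflow in tandem Jackson networks. Sezer [S] extended the construction to trees, with a shared buffer or with individual buffers. Dupuis and Wang [DW] treated all stable open Jackson networks.

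These works build an approximate subsolution of a Hamilton–Jacobi–Bellman equation and then apply a control-theoretic verification argument. In [S], the construction takes five lemmas and two families of gradients, and the verification theorem is quoted from the author's thesis. The decay rate of the overflow probability is quoted from Glasserman and Kou [GK] for a shared buffer, and asserted by analogy for individual buffers.

For two nodes in tandem, de Boer and Scheinhardt [BS] gave a simpler proof by bounding the likelihood ratio path by path. I use their idea, and I know of no earlier proof of this kind for trees. Polynomial bounds on the relative error are known for tandem networks [BGL]. Blanchet [B] obtains linear running time with a different algorithm, based on time reversal.

This paper contributes the following.

1. **A short boundary analysis.** One identity and one exchange argument (Lemmas 1 and 2) handle all boundaries of the state space at once.
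2. **A self-contained optimality proof.** Lemma 2 bounds both the likelihood ratio and the length of a busy cycle. Hölder's inequality then gives the decay rate and optimality together. The only outside facts used are Jackson's product form and the cycle formula for a stationary distribution.
3. **A correction.** With the offsets of [S, Definition 4.1], both [S, Lemma 4.2(1)] and the optimality claim are false (Section 4). Weighting each node by its depth repairs both.

The gradients, the smoothing and the sampling formulas are those of [S]. The theorem covers all stable trees, both buffer structures and the whole parameter range of the optimality claim in [S]. It also covers the mixture kernel, which [S] uses in simulations without a proof.

Statement numbers in [S] refer to the arXiv text. My description of [DW] follows [S, §7].

## 2. The scheme and the theorem

### The network

The nodes $1,\dots,d$ form a tree with root $1$, where customers arrive at rate $\lambda$. Node $i$ serves at rate $\mu_i$. A served customer moves to a child $j$ with probability $P_{ij}>0$, or leaves with probability $P_{i0}$. Normalize so that $\lambda+\sum_i\mu_i=1$. The throughputs solve the traffic equations
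$$\Lambda_j=\lambda 1_{\{j=1\}}+\sum_i\Lambda_iP_{ij},$$
and stability means that $r_i:=\mu_i/\Lambda_i>1$ for all $i$.

The chain $X$ on $\mathbb Z_+^d$ starts at $e_1$. At each step it draws an event $v$ with probability $p(v)$ and moves from $x$ to $x+\Delta$, where $\Delta=\Delta(x,v)$ is as follows.

- An arrival has probability $\lambda$, and $\Delta=e_1$.
- A service $i\to j$ has probability $\mu_iP_{ij}$. If $x_i>0$, then $\Delta=e_j-e_i$, with $e_0=0$. If $x_i=0$, then $\Delta=0$ and the event is called *null*.

Events of probability zero are omitted. For a positive vector $z$, write $z^x=\prod_i z_i^{x_i}$.

Let $S_n\subset\mathbb Z_+^d\setminus\{0\}$ be any nonempty sets such that
$$g_n:=\min_{y\in S_n}\log r^y\qquad\text{satisfies}\qquad g_n/n\to\gamma\in(0,\infty).$$
This includes both buffer structures of [S].

- For a shared buffer, $S_n=\{x:\sum_i x_i=n\}$ and $\gamma=\min_i\log r_i$.
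- For individual buffers, $S_n$ consists of the $x$ with $x_i\le\lceil n\beta_i\rceil$ for all $i$ and equality for some $i$. Then $\gamma=\min_i\beta_i\log r_i$.

Let $T$ and $\tau$ be the hitting times of $S_n$ and $0$. Put $A=\{T<\tau\}$ and $p_n=\mathbb P(A)$. If the events $v_k$ are drawn from a positive kernel $\bar p(v|x)$ instead of $p$, then
$$\hat p_n=1_A\prod_{k=0}^{T-1}\frac{p(v_k)}{\bar p(v_k|X_k)}$$
is an unbiased estimator of $p_n$. Its second moment is $M_n=\mathbb E\,\hat p_n$, where $\mathbb E$ always refers to the original law. By Jensen's inequality, $M_n\ge p_n^2$.

### The scheme

Write $(Pz)_i=P_{i0}+\sum_{j\ge1}P_{ij}z_j$. For a set $B$ of nodes, define $z=z(B)$ from the leaves upward by
$$z_i=\begin{cases}r_i,&i\in B,\\ \min\{r_i,(Pz)_i\},&i\notin B.\end{cases}\tag{1}$$
The vectors $-2\log z(B)$ are the effective gradients of [S]. Let $Z$ be the set of distinct vectors $z(B)$. It contains $\mathbf 1=(1,\dots,1)$ and $r$, and $\mathbf 1\le z\le r$ for every $z\in Z$.

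Give the root depth $1$, and define the offsets by
$$\sigma(B)=1+\sum_{i\notin B}\operatorname{depth}(i),\qquad \alpha(z)=\max\{\sigma(B):z(B)=z\}.\tag{2}$$
Given $\epsilon,\delta>0$, put $\theta=e^{-\epsilon/\delta}$ and $s=2/(n\delta)$. Define
$$t_z(x)=\theta^{-\alpha(z)}z^{sx},\qquad h(x)=\sum_{z\in Z}t_z(x),\qquad w_z(x)=\frac{t_z(x)}{h(x)}.$$
Sezer's smoothed minimum of affine functions, with offsets $\alpha$, is exactly
$$W(x/n)=2\gamma-\delta\log h(x).$$
Its gradient is $-2\log\bar z$, where $\bar z_i=\prod_{z\in Z}z_i^{w_z(x)}$.

Let $N_x(z)=\sum_vp(v)z^{\Delta(x,v)}$. The *gradient kernel* and the *mixture kernel* of [S] are, respectively,
$$\bar p(v|x)=p(v)\frac{\bar z^{\Delta}}{N_x(\bar z)}\qquad\text{and}\qquad \bar p(v|x)=p(v)\sum_{z\in Z}w_z(x)\frac{z^\Delta}{N_x(z)}.$$

**Theorem.** *Suppose that $\epsilon_n\to0$, $\epsilon_n/\delta_n\to\infty$ and $n\delta_n\to\infty$. Then both kernels are asymptotically optimal:*
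$$-\tfrac1n\log p_n\to\gamma,\qquad -\tfrac1n\log M_n\to2\gamma.$$

The choice in [S], namely $\epsilon_n=-\delta_n\log\delta_n$ with $\delta_n\to0$ and $n\delta_n\to\infty$, satisfies these hypotheses.

## 3. Proof

Constants $C\ge1$ depend only on the network and may change from line to line. In the lemmas, $\theta\in(0,1)$ and $s>0$ are free parameters.

**Lemma 1.** *If $x_i>0$ for all $i\in B$, then $N_x(z(B))\le1$.*

*Proof.* Let $z=z(B)$ and
$$u_i=z_i-(Pz)_i=(z_i-1)-\sum_{j\ge1}P_{ij}(z_j-1).$$
The traffic equations give $\sum_i\Lambda_iu_i=\lambda(z_1-1)$. By (1), each node has $u_i=0$ or $z_i=r_i$, so $\mu_iu_i/z_i=\Lambda_iu_i$. Hence
$$N_x(z)-1=\lambda(z_1-1)-\sum_{i:\,x_i>0}\frac{\mu_iu_i}{z_i}=\sum_{i:\,x_i=0}\Lambda_iu_i.\tag{3}$$
This identity holds for every $x$. Under the hypothesis, the empty nodes lie outside $B$, where $u_i\le0$ by (1). ∎

**Lemma 2 (exchange).** *For every $x$ and every $z\in Z$, either $N_x(z)\le1$ or $w_z(x)\le\theta$.*

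*Proof.* Write $z=z(B)$ with $\alpha(z)=\sigma(B)$, and suppose that $N_x(z)>1$. By Lemma 1, some $i\in B$ has $x_i=0$. Form $B'$ by deleting $i$ from $B$ and adding the parent of $i$, if there is one. Put $z'=z(B')$. A parent has depth one less than its child, and the root has depth $1$, so
$$\alpha(z')\ge\sigma(B')\ge\alpha(z)+1.$$

We show that $z'_k\ge z_k$ for all $k\ne i$, by induction from the leaves. If $k$ is the parent of $i$, then $z'_k=r_k\ge z_k$. Any other $k\ne i$ obeys the same monotone rule (1) for $B$ and $B'$, and $i$ is not one of its children.

Since $x_i=0$, it follows that $t_z(x)\le\theta\,t_{z'}(x)\le\theta\,h(x)$. ∎

**Lemma 3.** *For $s\le1$, both kernels satisfy*
$$\frac{p(v)}{\bar p(v|x)}\le e^{\eta}\left(\frac{h(x)}{h(x+\Delta)}\right)^{1/s},\qquad\text{where }\eta=C(\theta+s).\tag{4}$$

*Proof.* The numbers $N_x(z)$ are bounded, so the weighted AM–GM inequality and Lemma 2 give
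$$\max\Big\{N_x(\bar z),\ \prod_zN_x(z)^{w_z}\Big\}\le\sum_zw_zN_x(z)\le1+C\theta.\tag{5}$$
Hence $\bar p(v|x)/p(v)\ge e^{-C\theta}\bar z^\Delta$. This is immediate for the gradient kernel, and follows from one more use of AM–GM for the mixture.

The numbers $\log z^\Delta$ are also bounded, so
$$\frac{h(x+\Delta)}{h(x)}=\sum_zw_ze^{s\log z^\Delta}\le1+s\log\bar z^\Delta+Cs^2\le\big(e^{Cs}\bar z^\Delta\big)^s.$$
Combining the two bounds gives (4). ∎

The next fact is known (see [FMMS]), but it too follows from Lemma 2.

**Lemma 4.** *There is $a>0$ such that $\mathbb Ee^{a\tau}<\infty$.*

*Proof.* We use $h$ with $s=1/2$ as a Lyapunov function. We have
$$\mathbb E_xh(X_1)=\sum_zt_z(x)N_x(\sqrt z).$$
If $z\in Z$ and $z\neq\mathbf 1$, then $z_1>1$, because by (1) the property $z_i>1$ passes from child to parent. If also $N_x(z)\le1$, then the identity $2\sqrt y=1+y-(\sqrt y-1)^2$, applied to $y=z^\Delta$, gives
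$$N_x(\sqrt z)\le1-\tfrac\lambda2(\sqrt{z_1}-1)^2\le1-3c.$$
Here $c\in(0,1/3)$ depends only on the network.

By Lemma 2, the terms with $N_x(z)>1$ contribute at most $C\theta h(x)$. Fix $\theta$ with $C\theta\le c$. The remaining term $t_{\mathbf 1}$ is constant in $x$, and
$$\mathbb E_xh(X_1)\le(1-2c)h(x)+t_{\mathbf 1}.$$
Since $h(x)\ge r^{x/2}$, we have $t_{\mathbf 1}\le ch(x)$ outside a finite set $F$.

A bounded correction takes care of $F$. Let $D(x)$ be the least number of steps from $x$ to $0$. Put $\kappa=\frac12\min_vp(v)$ and $\phi=1-\kappa^D$. From any $x\ne0$ some event lowers $D$, so
$$\mathbb E_x\phi(X_1)\le\phi(x)-\kappa^{D(x)}.$$
Choose $R>0$ with $R\kappa^D\ge t_{\mathbf 1}$ on $F$, and put $U=h+R\phi$. Then $1\le U\le(1+R)h$. For $x\neq0$,
$$\mathbb E_xU(X_1)\le U(x)-ch(x)\le\Big(1-\frac c{1+R}\Big)U(x).$$
Thus $\mathbb P(\tau>k)\le U(e_1)\big(1-\frac c{1+R}\big)^k$. ∎

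**Proof of the theorem.** The hypotheses give $\theta,s,\delta\to0$. Therefore $\eta\to0$, and $1/n\le\eta<a$ for large $n$.

We have $h(e_1)\le2^d\theta^{-\max\alpha}r_1^s$, and $h(y)\ge r^{sy}\ge e^{sg_n}$ for $y\in S_n$. Multiplying (4) along a path therefore gives
$$\hat p_n\le e^{b_n-g_n}e^{\eta\tau}1_A,\qquad b_n=C(1+n\epsilon_n+n\delta_n)=o(n).$$
By Hölder's inequality and Lemma 4,
$$\mathbb E[e^{\eta\tau}1_A]\le(\mathbb Ee^{a\tau})^{\eta/a}\,p_n^{1-\eta/a}\le Cp_n^{1-\eta/a}.$$
Hence
$$p_n^2\le M_n\le Ce^{b_n-g_n}p_n^{1-\eta/a}.\tag{6}$$

It remains to bound $p_n$ from below. As in [GK], we use the stationary distribution. By Jackson's theorem [J], the irreducible chain $X$ has stationary distribution $\pi(y)\propto r^{-y}$. The cycle formula [N, §1.7] says that $\pi(y)/\pi(0)$ is the expected number of visits to $y$ between successive visits to $0$. From $0$, the chain moves to $e_1$ with probability $\lambda$ and otherwise stays put. Taking $y\in S_n$ that attains $g_n$, we get
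$$e^{-g_n}=\lambda\,\mathbb E\sum_{k<\tau}1_{\{X_k=y\}}\le\mathbb E[\tau1_A]\le\eta^{-1}\mathbb E[e^{\eta\tau}1_A]\le Cn\,p_n^{1-\eta/a}.\tag{7}$$

Now (6) gives $\liminf(-\frac1n\log p_n)\ge\gamma$, and (7) gives $\limsup(-\frac1n\log p_n)\le\gamma$. Both outer terms of (6) are therefore $e^{-2\gamma n+o(n)}$. ∎

**The subsolution lemmas of [S].** With the offsets (2), all assertions of [S, Lemmas 4.2 and 6.1] follow as well. Lemmas 1 and 2 and inequality (5) hold for real $x\ge0$, with the same proofs.

1. The Hamiltonian of $DW$ is $-2\log N_x(\bar z)$. By (5), it is at least $-Ce^{-\epsilon/\delta}$.
2. By definition, $W(0)=2\gamma-\delta\log\sum_ze^{\alpha(z)\epsilon/\delta}$.
3. Keeping only the term $z=r$ gives $W(y)\le2\gamma-2\log r^y$. This is at most $0$ on either scaled overflow boundary.
4. The Hessian of $W$ is $-4/\delta$ times the covariance matrix of $\log z$ under the weights $w_z$. Its entries are at most $C/\delta$ in absolute value.

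## 4. Why the offsets must be changed

Let $K(z)=\{i:z_i=r_i\}$. This set determines $z\in Z$, since $z=z(K(z))$. The offsets of [S, Definition 4.1], with the boundary constructed in [S, Lemma 4.1], are
$$\alpha(z)=1+d-|K(z)|.\tag{8}$$
The proof in [S, Appendix A] assumes that changing $B$ at empty nodes changes $z(B)$ only at those nodes. In fact the change can propagate to their ancestors, and the conclusion itself fails.

**Proposition.** *Consider the tandem network $1\to2\to3\to4$ with*
$$(\lambda,\mu_1,\mu_2,\mu_3,\mu_4)=10^{-4}(1,101,102,100,9696).$$
*Use the offsets (8), either kernel, either buffer structure, and any $\epsilon_n,\delta_n$ as in the theorem. Then $M_n=\infty$ for all large $n$.*

*Proof.* Here $r=(101,102,100,9696)$. These values are distinct, so there are no ties in the definition in [S]. Put $\ell=\lfloor3n\epsilon_n/(4\log100)\rfloor$, so that $\ell\to\infty$ and $\ell=o(n)$. For $x$ within bounded distance of $\ell e_2$,
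$$\log t_z(x)=\frac{\epsilon_n}{\delta_n}\big(5+f(z)\big)+o(1),\qquad f(z)=\tfrac32\log_{100}z_2-|K(z)|.$$
By (1), there are three cases.

- If $z_2=1$, then $f(z)\le0$.
- If $z_2=102$, then $\{1,2\}\subset K(z)$, so $f(z)<0$.
- If $z_2=100$, then $3\in K(z)$. We get $f=\frac12$ for $z_*=z(\{3\})=(100,100,100,1)$, and $f<0$ otherwise.

Thus $w_{z_*}(x)\to1$, and both kernels converge at these states to $p(v)z_*^\Delta/N$, where $N=N_x(z_*)$. By (3), $N=1.0099$ if $x_3=0$, and $N=1$ otherwise. In particular, the Hamiltonian at $\ell e_2/n$ tends to $-2\log1.0099<0$. This already contradicts [S, Lemma 4.2(1)].

The second moment $M_n$ is the sum, over event sequences leading to overflow, of the weights $\prod p^2/\bar p$. Define a *tour* to be a sequence of events that follows the cycle
$$\ell e_2\to\ell e_2+e_1\to\ell e_2+e_2\to\ell e_2+e_3\to\ell e_2+e_4\to\ell e_2,$$
with any number of null events before each move. The factors $z_*^{-\Delta}$ cancel around the cycle. In the limit we may therefore give each event the weight $Np(v)$.

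At one of these states, let the prescribed move have probability $10^{-4}u$, and let the non-null events have total probability $10^{-4}m$. Summing over the null events gives the factor
$$\frac{10^{-4}Nu}{1-N(1-10^{-4}m)}=\frac{u}{m-10^4(1-1/N)}.$$
The five pairs $(u,m)$ are
$$(1,103),\quad(101,204),\quad(102,103),\quad(100,203),\quad(9696,9799).$$
The quantity $10^4(1-1/N)$ is $0$ at the fourth state and lies between $98$ and $99$ at the others. The limiting total weight of all tours therefore exceeds
$$\frac15\cdot\frac{101}{106}\cdot\frac{102}5\cdot\frac{100}{203}\cdot\frac{9696}{9701}>1.9.$$

Fix $n$ so large that the total weight of the tours exceeds $1.9$ and the cycle avoids $0$ and $S_n$. Take one overflow path through $\ell e_2$, of weight $c_n>0$, and insert $k$ tours at that state. This gives $M_n\ge c_n(1.9)^k$ for every $k$. ∎

## 5. Two by-products

Neither of the following is needed for the theorem.

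### Polynomial relative error

In [S, §5], the suggested practical choice is the mixture kernel with $\delta=c_0/n$ and $\epsilon=-\delta\log\delta$. This violates the condition $n\delta\to\infty$. Nevertheless, *with the offsets (2) and any fixed $c_0\ge2$, this choice gives $M_n\le n^{O(1)}p_n^2$.*

Indeed, now $\theta=c_0/n$ and $s=2/c_0\le1$. Drop from the mixture the terms with $N_x(z)>1$. For large $n$, Lemma 2 and Jensen's inequality give
$$\frac{\bar p(v|x)}{p(v)}\ge(1-C\theta)\sum_zw_zz^\Delta\ge(1-C\theta)\Big(\sum_zw_zz^{s\Delta}\Big)^{1/s}.$$
So (4) holds with $\eta=Cc_0/n$, and (6) and (7) follow with $b_n=O(\log n)$. Substituting (7) into (6) gives
$$M_n\le Cn\,e^{b_n}p_n^{2-2\eta/a}.$$
The factor $p_n^{-2\eta/a}$ is bounded, because $-\log p_n=O(n)$.

### General Jackson networks

Only Lemma 2 uses the tree in an essential way. Replacing it gives a short proof of asymptotic optimality for all stable open Jackson networks. That result is due to [DW], and I claim no novelty for the offsets below.

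Allow arrival rates $\lambda_j$ with sum $\lambda$. Allow any routing in which every node can be reached from outside and can reach the outside. Start at $e_j$ with probability $\lambda_j/\lambda$. Let
$$Z=\{z:\ \mathbf 1\le z\le r,\ \ z_i=(Pz)_i\text{ for all }i\notin K(z)\}.$$
On a tree this is the same set as before. The routing is transient, so $K(z)$ determines $z$, and $|Z|\le2^d$. Choose $L\ge1$ such that $r_j\le(r_j/z_j)^L$ for all $z\in Z$ and $j\notin K(z)$, and set
$$\alpha(z)=(2L)^{d-|K(z)|}.$$

Identity (3) holds with $\sum_j\lambda_j(z_j-1)$ in place of $\lambda(z_1-1)$. So if $N_x(z)>1$, some $i\in K(z)$ has $x_i=0$ and $z_i>(Pz)_i$.

Starting from $y=z$, repeatedly replace $y_j$ by $(Py)_j$ for all $j\notin K(z)\setminus\{i\}$. This map is monotone and preserves $y\ge\mathbf 1$. Its first application lowers coordinate $i$ and changes nothing else. The iterates therefore decrease to some $z'\in Z$ with $K(z')=K(z)\setminus\{i\}$.

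For every $j\ne i$ we have $r_j/z'_j\le(r_j/z_j)^L$, that is, $z_j\le(z_j')^{1/L}r_j^{1-1/L}$. Also $\alpha(z')/L=2\alpha(z)\ge\alpha(z)+1$. Since $x_i=0$,
$$t_z(x)\le\theta\,t_{z'}(x)^{1/L}\,t_r(x)^{1-1/L}\le\theta\,h(x).$$
This is the conclusion of Lemma 2.

In Lemma 4, the property $z_j>1$ passes backward along routing edges. Each $z\ne\mathbf 1$ therefore exceeds $1$ at some node with $\lambda_j>0$, and that node plays the role of the root. The rest of the proof is unchanged, with $X_0$ in place of $e_1$.
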